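\documentclass[aps,prl,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}
\newcommand{\K}{\mathcal K}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\Tr}{{\rm Tr}}

\begin{document}

\title{Exponential Growth of Out-of-Time-Ordered Correlation Functions
in the Infinite-Dimensional Hubbard Model at Arbitrary Coupling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Out-of-time-ordered correlation (OTOC) functions at all distances are
expressed exactly through local impurity correlators for the
mass-imbalanced Hubbard model on the Bethe lattice with infinite
coordination number. The Hubbard and Falicov-Kimball (FK) models are
special cases. Using a Ward identity, we prove that in the homogeneous
phase the OTOC summed over the lattice grows exponentially whenever both
species hop and interact. This holds for any strength of the interaction,
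any chemical potentials and any nonzero temperature, in the metal as well
as in the Mott insulator. The Lyapunov exponent vanishes in the FK model.
At infinite temperature, matching upper and lower bounds show that it sets
in as the $2/3$ power of the hopping of the heavy particles.
\end{abstract}

\maketitle

How a local perturbation spreads through a quantum many-body system is a
question shared by condensed matter physics, quantum information and
gravity. It is commonly addressed with the out-of-time-ordered correlation
(OTOC) function \cite{Larkin,MSS}
\begin{align}
-\langle [W(t),V]^2\rangle ,
\label{otoc}
\end{align}
whose growth as $e^{\lambda_Lt}$ defines a quantum Lyapunov exponent
$\lambda_L$. Such growth has been derived for models with many flavors,
notably the Sachdev-Ye-Kitaev (SYK) model \cite{Kitaev,MS}, and in
weak-coupling expansions \cite{Stanford,Aleiner,Grozdanov}.

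Neither approach applies to strongly correlated electrons with one orbital
per site. Tsuji, Werner and Ueda \cite{TWU} extended dynamical mean-field
theory (DMFT) to a doubly folded time contour and solved for the local OTOC
of the Falicov-Kimball (FK) model. They found no exponential growth, and
asked whether the Hubbard model is chaotic and how fast it scrambles. Later
DMFT studies obtained the local OTOC of the immobile FK particles exactly
\cite{Shvaika}, and that of Hubbard models by quantum Monte Carlo
simulation \cite{TW} and by perturbation theory \cite{Rangi}. These local
functions are bounded, and do not decide whether $\lambda_L>0$. An exponent
has been computed after adding Brownian SYK couplings to the Hubbard
interaction \cite{Sun}, while rigorous results for Hamiltonian dynamics are
mostly upper bounds \cite{Bentsen,CLY}.

In this Letter, we show that the Hubbard model on the lattice of
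Ref.~\cite{TWU} is chaotic at every nonzero interaction. The growth resides
in the nonlocal OTOCs. Each of them vanishes for infinite coordination
number, but their sum does not. We obtain all of them from one self-adjoint
kernel. Particle-number conservation then forces $\lambda_L>0$, and there
is no need to solve the impurity problem.

We consider the Hamiltonian
\begin{align}
H&=\sum_{\langle ij\rangle\sigma}\frac{J_\sigma}{\sqrt z}
(c_{i\sigma}^\dagger c_{j\sigma}+{\rm h.c.})+\sum_i H^{\rm loc}_i,
\notag\\
H^{\rm loc}&=\epsilon_\up n_\up+\epsilon_\dn n_\dn+Un_\up n_\dn
\end{align}
on the Bethe lattice with coordination number $z$, at inverse temperature
$0\le\beta<\infty$. Here $J_\sigma\ge0$, and $\epsilon_\sigma$ includes the
chemical potential. The Hubbard model has $J_\up=J_\dn$, and the FK model
has $J_\dn=0$.

Our only input is the standard DMFT description of the limit $z\to\infty$
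\cite{MV,Georges,Aoki}, on which Ref.~\cite{TWU} also rests. In a
homogeneous normal phase, the correlation functions of a single site (with
or without one or two of its bonds) become those of the impurity model
\begin{align}
H_{\rm imp}=H^{\rm loc}+\sum_{k\sigma}
[\omega_{k}\eta_{k\sigma}^\dagger\eta_{k\sigma}
+J_\sigma v_{k\sigma}(c_\sigma^\dagger\eta_{k\sigma}+{\rm h.c.})].
\label{imp}
\end{align}
The bath is a continuum limit of finite baths with real $v_{k\sigma}$. It
obeys the self-consistency condition
$\sum_kv_{k\sigma}^2\delta(\omega-\omega_k)=\rho_\sigma(\omega)$, where
$\rho_\sigma$ is the spectral function of $c_\sigma$. Our results hold for
every solution of this condition.

With $y=e^{-\beta H/2}/\sqrt{\mathcal Z}$ and
$\mathcal Z=\Tr\,e^{-\beta H}$, we define
\begin{align}
(A|B)=\Tr[yA^\dagger yB],\qquad |A|^2=(A|A).
\end{align}
Let $W$ and $V$ be single-site operators that are not multiples of the
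identity and that change the two particle numbers by definite amounts.
Examples are $n_\sigma$ and $c_\sigma$. The regularized OTOC \cite{MSS} at
distance $\ell$ and its total are
\begin{align}
C_\ell(t)=\lim_{z\to\infty}\sum_{|j|=\ell}\big|[W_0(t),V_j\}\big|^2,
\quad C(t)=\sum_{\ell\ge0}C_\ell(t).
\label{Cdef}
\end{align}
The bracket $[\,,\}$ is the anticommutator if both operators are fermionic,
and the commutator otherwise. Such sums measure the size of $W(t)$
\cite{RSS,Kukuljan,Keselman}. References~\cite{TWU,Shvaika,TW,Rangi}
concern $\ell=0$.

To state the solution, let $a=(\sigma,\pm)$, $\bar a=(\sigma,\mp)$,
$J_a=J_\sigma$, $\psi_{\sigma+}=c_\sigma$ and
$\psi_{\sigma-}=c_\sigma^\dagger$. For $\lambda>0$ we put
\begin{align}
\zeta=\omega+\tfrac i2\lambda,\quad
\hat A=\int_0^\infty\! dt\,e^{i\zeta t}A(t),\quad
\chi_{ab}=\{\hat\psi_a,\psi_b^\dagger\}
\end{align}
in the impurity model. Every operator $A$ has a spectral measure
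$m_A\ge0$, defined by $(A|A(t))=\int e^{-i\nu t}m_A(d\nu)$. The kernel is
\begin{align}
(\K f)_a(\omega)&=\sum_b(\K_{ab}f_b)(\omega)
\notag\\
&=\sum_bJ_b^2\int m_{\chi_{ab}(\zeta)}(d\nu)\,f_b(\omega-\nu).
\label{kernel}
\end{align}
It is a local four-time OTOC, and plays the role of the retarded kernel of
the SYK model \cite{Kitaev,MS}, but it contains all orders in $U$. It
preserves positivity and is self-adjoint with respect to
$\langle f,f'\rangle_J=\sum_aJ_a^2\int d\omega\,f_af'_a$ (components with
$J_a=0$ are dropped). We denote its norm by $r(\lambda)$.

In Sec.~I of the Supplementary Material we show that, for every $\ell\ge1$,
\begin{align}
\int_0^\infty dt\,e^{-\lambda t}C_\ell(t)
=\frac1{2\pi}\big\langle f^{W^T},\K^{\ell-1}f^V\big\rangle_J .
\label{main}
\end{align}
Here $f^V_a(\omega)=|[\hat\psi_a,V\}|^2$, and $T$ denotes the transpose in
the occupation-number basis. We define the Lyapunov exponent by
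\begin{align}
\lambda_L=\lim_{t\to\infty}\frac1t\ln\Big[1+\int_0^tdt'\,C(t')\Big].
\label{lyap}
\end{align}

{\it Theorem.}
(i) If $UJ_\up J_\dn\neq0$, the limit (\ref{lyap}) exists, does not depend
on $W$ and $V$, and is strictly positive. It is the unique solution of
$r(\lambda_L)=1$.

(ii) If $UJ_\up J_\dn=0$, then $\lambda_L=0$.

(iii) Let $\beta=0$, and fix $J_\up>0$, $U\ne0$ and $\epsilon_\sigma$.
There are constants $x_1,x_2>0$ such that, for all sufficiently small
$J_\dn$,
\begin{align}
x_1J_\dn^{2/3}\le\lambda_L\le x_2J_\dn^{2/3}.
\label{twothirds}
\end{align}

Let us begin with the FK model, where the kernel is explicit. Write
$J=J_\up$ and $G(\zeta)=\int dx\,\rho_\up(x)/(\zeta-x)$. A superscript
$\lambda$ will denote convolution with a normalized Lorentzian of half
width $\lambda/2$, so that $\rho_\up^\lambda=-{\rm Im}\,G/\pi$. Let
$\Pi_\alpha$ project on $n_\dn=\alpha$, and let
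$w_\alpha=\langle\Pi_\alpha\rangle$. Each sector is quadratic \cite{FZ},
with propagator
\begin{align}
R_\alpha=(\zeta-\epsilon_\up-U\alpha-J^2G)^{-1}.
\label{R}
\end{align}
Hence $\chi_{a\bar a}=0$ for $a=(\up,+)$, and
$\chi_{aa}=i\sum_\alpha\Pi_\alpha R_\alpha$ is conserved. The kernel
$\K_{aa}$ is therefore multiplication by
\begin{align}
\Lambda(\omega)=J^2\sum_\alpha w_\alpha|R_\alpha|^2
=\frac{2\pi J^2\rho_\up^\lambda(\omega)}
{\lambda+2\pi J^2\rho_\up^\lambda(\omega)} .
\end{align}
The second form is the imaginary part of $G=\sum_\alpha w_\alpha R_\alpha$,
as in the Ward identity of the coherent potential approximation
\cite{Velicky}. For $W=V=n_\up$, Eq.~(\ref{main}) gives the charge OTOC at
any distance,
\begin{align}
\int_0^\infty\! dt\,e^{-\lambda t}C_\ell(t)
=\frac{J^2}{\pi}\!\int\! d\omega\,\Lambda^{\ell-1}
\Big[\sum_\alpha|R_\alpha|^2|\Pi_\alpha c_\up|^2\Big]^2 .
\end{align}

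Self-consistency implies $\rho_\up\le1/\pi J$ (Sec.~III), so that
$r(\lambda)\le2J/(\lambda+2J)<1$. For arbitrary $V$ we have
$\sup f^V_a=O(\lambda^{-2})$ and $\int d\omega\,f^V_a=O(\lambda^{-1})$.
Summing Eq.~(\ref{main}) over $\ell$ at $\lambda=1/t$ then gives
$\int_0^tdt'C(t')=O(t^4)$. For $U=0$ the same argument applies to each
species with $R_\alpha=G$. This proves (ii).

The FK model is marginal, since $r(\lambda)\to1$ as $\lambda\to0$. The
reason is a Ward identity that holds for all parameters (Sec.~III). In
terms of the Wightman function
$g_{\sigma\pm}(\omega)=\rho_\sigma(\pm\omega)/[2\cosh(\beta\omega/2)]$, it
reads
\begin{align}
\K_{aa}g_a^\lambda-\K_{a\bar a}g_{\bar a}^\lambda=g_a^\lambda-s_a .
\label{ward}
\end{align}
The remainder $s_a$ is controlled by the long-time average of local OTOCs.
Physically, $c_\sigma(t)$ must hand its unit of charge over to the bath.
The left-hand side counts the emitted quanta with the sign of their charge,
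whereas $\K$ counts every quantum positively, including those of the
opposite spin. A similar distinction between net and gross exchange relates
transport to chaos in weak-coupling kinetic theory
\cite{Stanford,Aleiner,Grozdanov}. Equation (\ref{ward}) needs neither
quasiparticles nor a small parameter.

Part (i) follows by contradiction (Secs.~II and IV). Suppose that
$r(\lambda)\le1$ for all $\lambda>0$. This forces the local OTOCs to decay
on average, so that $s_a\to0$ as $\lambda\to0$. The equal-spin part of $\K$
alone then reaches the threshold value one. The opposite-spin part is
nonzero, because
\begin{align}
\{c_\up(t),c_\dn^\dagger\}=-iUt\,c_\up c_\dn^\dagger+o(t).
\label{short}
\end{align}
By analyticity in $\zeta$ it cannot disappear as $\lambda\to0$, and it
pushes the norm above one. In the FK model the same anticommutator is
nonzero, but it enters with the weight $J_\dn^2=0$.

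Part (iii) is proved in Sec.~V, and its exponent can be understood as
follows. Near the FK limit the light-light element of the symmetrized
kernel is $1-O(\lambda)$. Adding a heavy particle changes the potential of
the light ones for a long time, so the anticommutator in Eq.~(\ref{short})
persists, and the light-heavy element is of order $J_\dn/\lambda$. The norm
reaches one at $\lambda\sim(J_\dn/\lambda)^2$. Scrambling is thus much
faster than the golden-rule scale $J_\dn^2$. The same power is known for
classical and semiclassical integrable systems under weak noise
\cite{Lam,Goldfriend}. Here it occurs in a closed system with four states
per site.

Finally, we comment on the scope of the results. For Hermitian bosonic $W$
and $V$, the function (\ref{otoc}) is at least as large as its regularized
version [Eq.~(\ref{plus})]. By Fatou's lemma, summing over all sites before
taking $z\to\infty$ can only increase the total. The ordinary charge OTOC
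$-\sum_j\langle[n_{0\sigma}(t),n_{j\sigma}]^2\rangle$ therefore grows at
least at the rate $\lambda_L$, in the sense of Eq.~(\ref{lyap}). The growth
is not a mere consequence of the exponential volume of the tree, as (ii)
shows. It does rely on taking $z\to\infty$ before $t\to\infty$, and in
finite dimensions a summed OTOC grows at most polynomially at late times
\cite{Kukuljan}. We have not treated phases with sublattice order or
pairing, and the proof of (i) gives no numerical value for $\lambda_L$.

In summary, we have reduced the OTOCs of the infinite-dimensional Hubbard
and FK models at all distances to a single impurity kernel. We have shown
that their sum grows exponentially if and only if both species hop and
interact, and determined how the exponent vanishes in the FK limit at
infinite temperature. Solving $r(\lambda_L)=1$ with an impurity solver
would show how close the Hubbard model comes to the bound $2\pi/\beta$
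\cite{MSS} near the Mott transition.

\clearpage
\onecolumngrid
\setcounter{equation}{0}
\renewcommand{\theequation}{S\arabic{equation}}
\begin{center}{\large\bf Supplementary Material}\end{center}

We write $\|A\|$ for the operator norm and $\|A\|_{\rm HS}$ for the
Hilbert-Schmidt norm. Note that $|A|\le\|A\|$. Let $P_R$ project an
operator on its frequency components $|\nu|\le R$. The Lehmann
representation gives
\begin{align}
|A|_+^2\equiv\langle\{A^\dagger,A\}\rangle
=\int2\cosh(\beta\nu/2)\,m_A(d\nu)\ge2|A|^2,\qquad
|(1-P_R)A|_+\le\frac{|[H,A]|_+}{R}.
\label{plus}
\end{align}
We also put $X_{ab}(t,u)=\{\psi_a(t),\psi_b^\dagger(u)\}$. Plancherel's
theorem reads
$\int d\omega\,|\hat A|^2=2\pi\int_0^\infty dt\,e^{-\lambda t}|A(t)|^2$,
and it holds equally for $|\cdot|_+$ and $\|\cdot\|_{\rm HS}$.

\section{I. \hspace{.1cm} Factorization of the nonlocal OTOC and symmetry of the kernel}

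In this section, we derive Eq.~(\ref{main}) and show that $\K$ is
self-adjoint.

Label the sites on the path from $0$ to $j$ by $0,\dots,\ell$. Write
$H=H'+H''$, where $H''$ consists of the $\ell$ bonds of the path. Then $H'$
describes $\ell+1$ disconnected subtrees, and $\|H''\|=O(z^{-1/2})$. If $A$
has definite fermion parity and acts on the subtrees $0,\dots,i$, the bond
$(i,i+1)$ gives
\begin{align}
[H_{i,i+1},A]=-z^{-1/2}\sum_{a=(\sigma,\pm)}(\pm J_a)\,
[A,\psi_{ia}^\dagger\}\,\psi_{i+1,a}.
\end{align}
The Dyson series of $W_0(t)$ in $H''$ converges in norm, uniformly in the
volume. The first term that reaches the subtree $\ell$ uses each bond once,
in the order of the path. Up to an error of norm $O(z^{-(\ell+1)/2})$,
\begin{align}
[W_0(t),V_j\}=\frac{(-i)^\ell}{z^{\ell/2}}\sum_{a_1\dots a_\ell}
\prod_i(\pm J_{a_i})\int_{t>u_1>\dots>u_\ell>0}\hspace{-8mm}d^\ell u\;
[W(t),\psi_{a_1}^\dagger(u_1)\}\,X_{a_1a_2}(u_1,u_2)\cdots
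X_{a_{\ell-1}a_\ell}(u_{\ell-1},u_\ell)\,[\psi_{a_\ell}(u_\ell),V\}.
\label{chain}
\end{align}
The $\ell+1$ factors belong to the successive sites and evolve with $H'$.

By Duhamel's formula and H\"older's inequality, replacing $H$ with $H'$
changes $y$ by at most $\beta\|H''\|$ in the Hilbert-Schmidt norm. To
leading order, the squared norm of Eq.~(\ref{chain}) therefore factorizes
over the subtrees. Conservation of the two particle numbers in subtree $0$
forces the labels $a_1$ in the bra and the ket to agree. Subtree $1$ then
does the same for $a_2$, and so on. The number $z(z-1)^{\ell-1}$ of sites
$j$ cancels the factor $z^{-\ell}$, and each single-site factor tends to
its impurity value. Thus
\begin{align}
F_1^a(t,t')&=\big([\psi_a(t),V\}\big|[\psi_a(t'),V\}\big),
\notag\\
F_{\ell+1}^a(t,t')&=\sum_bJ_b^2\int_0^tdu\int_0^{t'}du'\,
\big(X_{ab}(t,u)\big|X_{ab}(t',u')\big)F_\ell^b(u,u'),
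\label{rec}\\
C_\ell(t)&=\sum_bJ_b^2\int_0^tdu\int_0^tdu'\,
\big([W(t),\psi_b^\dagger(u)\}\big|[W(t),\psi_b^\dagger(u')\}\big)
F_\ell^b(u,u').
\label{last}
\end{align}
The ordered integrals give
$C_\ell(t)\le{\rm const}\times({\rm const}\times t)^{2\ell}/\ell!^2$, so
$C(t)$ is finite. From here on, $H$ stands for $H_{\rm imp}$.

For a two-time function, define
\begin{align}
\tilde F(\omega)=\int_0^\infty dt\int_0^\infty dt'\,
e^{-i\zeta^*t+i\zeta t'}F(t,t').
\label{tilde}
\end{align}
Then $\tilde F_1=f^V$. In Eq.~(\ref{rec}), put $t=u+\tau$ and
$t'=u'+\tau'$. The integrals over $\tau$ and $\tau'$ produce
$\int m_{\chi_{ab}}(d\nu)\,e^{-i\nu(u'-u)}$. The integrals over $u$ and
$u'$ then give $\tilde F^b_\ell(\omega-\nu)$. Hence
$\tilde F_{\ell+1}=\K\tilde F_\ell$.

To prove the symmetry, write
$(X_{ab}(\tau,0)|X_{ab}(\tau'+s,s))=\int e^{-i\nu s}m^{ab}_{\tau\tau'}(d\nu)$.
These complex measures have total variation at most $4$, and
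\begin{align}
\langle f,\K f'\rangle_J=\sum_{ab}J_a^2J_b^2\int_0^\infty d\tau\,d\tau'\,
e^{-\lambda(\tau+\tau')/2}\int m^{ab}_{\tau\tau'}(d\nu)\int d\omega\,
e^{i\omega(\tau'-\tau)}f_a(\omega)f'_b(\omega-\nu).
\label{form}
\end{align}
This converges absolutely for square-integrable $f$ and $f'$. Since $H$ is
real, we have $(A^T|B^T)=(A|B)$ and $\psi_a(t)^T=\psi_a^\dagger(-t)$.
Therefore $X_{ab}(t,u)^T=X_{ba}(-u,-t)$. After a time shift by $\tau$,
\begin{align}
\big(X_{ab}(\tau,0)\big|X_{ab}(\tau'+s,s)\big)
=\big(X_{ba}(\tau,0)\big|X_{ba}(\tau'+s',s')\big),\qquad s'=\tau-\tau'-s .
\end{align}
Equivalently,
$m^{ab}_{\tau\tau'}(d\nu)=e^{i\nu(\tau-\tau')}m^{ba}_{\tau\tau'}(-d\nu)$.
The substitution $(\omega,\nu)\to(\omega-\nu,-\nu)$ now exchanges $f$ and
$f'$ in Eq.~(\ref{form}), so $\K$ is self-adjoint.

By Plancherel's theorem, $2\pi\int dt\,e^{-\lambda t}C_\ell(t)$ is an
integral of the form (\ref{form}), with $\psi_a$ replaced by $W$,
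$J_a^2f_a$ by $1$, and $f'$ by the integrable function $\tilde F_\ell$. We
have $[W(t),\psi_b^\dagger(u)\}^T=\pm[\psi_b(-u),W^T(-t)\}$. The same
substitution therefore turns the integral into
$\langle f^{W^T},\tilde F_\ell\rangle_J$, which is Eq.~(\ref{main}).

We shall use the Schur test for symmetric nonnegative kernels: if
$\K\phi\le r_0\phi$ for a strictly positive function $\phi$, then
$r\le r_0$. With $\phi=1$ and $|\chi_{ab}|\le4/\lambda$, it gives
\begin{align}
r(\lambda)\le32(J_\up^2+J_\dn^2)/\lambda^2 .
\label{schur}
\end{align}

\section{II. \hspace{.1cm} Growth rate and the norm of the kernel}

In this section, we assume $UJ_\up J_\dn\ne0$ and reduce part (i) of the
theorem to the statement that $r(\lambda)>1$ for some $\lambda>0$.

We first show that $\bar f^V=(\K+\K^2)f^V$ is positive almost everywhere
(a.e.) in all four components. Since $V$ is not a multiple of the identity,
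$[\psi_b,V\}\neq0$ for some $b$. By analyticity in $\zeta$, $f_b^V>0$ a.e.
For opposite spins, $\chi_{ab}\not\equiv0$. This follows from
Eq.~(\ref{short}), from $\{c_\up(t),c_\dn\}=-iUt\,c_\dn c_\up+o(t)$, and
from their adjoints and spin-reversed versions.

Moreover, $f_b>0$ a.e.\ and $\chi_{ab}\not\equiv0$ imply $\K_{ab}f_b>0$
a.e. Indeed, if $\K_{ab}f_b$ vanished on a bounded set $S$ of positive
measure, symmetry would give $\K_{ba}1_S=0$. Integrating over frequency and
using symmetry again would give $\int_Sd\omega\,|\chi_{ab}|^2=0$, contrary
to analyticity. One application of $\K$ thus reaches both components of the
opposite spin, and a second reaches the other two.

Let $0<r'<r(\lambda)$. Since $\K$ preserves positivity, there is a
normalized $\phi\ge0$ with $\langle\phi,\K\phi\rangle_J>r'$. By truncation
we may assume $\phi\le N\min(\bar f^V,\bar f^{W^T})$ for some $N$. Jensen's
inequality for the spectral measure of $\K$ then gives
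\begin{align}
\langle\bar f^{W^T},\K^{2m}\bar f^V\rangle_J
\ge N^{-2}\langle\phi,\K^{2m}\phi\rangle_J\ge N^{-2}r'^{\,2m}.
\end{align}
The left-hand side is also $O(r^{2m})$. With
$D_m=C_{2m+3}+2C_{2m+4}+C_{2m+5}\ge0$, Eq.~(\ref{main}) yields
\begin{align}
\ln r(\lambda)=\lim_{m\to\infty}\frac1{2m}\ln\int_0^\infty dt\,
e^{-\lambda t}D_m(t).
\label{logr}
\end{align}
Thus $\ln r$ is convex and nonincreasing. By Eq.~(\ref{schur}) it tends to
$-\infty$, so it is continuous and strictly decreasing. If $r>1$ somewhere,
there is a unique $\lambda_*>0$ with $r(\lambda_*)=1$.

For $\lambda>\lambda_*$ the sum of Eq.~(\ref{main}) over $\ell$ converges,
and hence $\int_0^tdt'C(t')=O(e^{\lambda t})$. Conversely, take
$\lambda<\lambda_*$ at which $\ln r$ is differentiable, with slope
$-\tau<0$. Equation (\ref{logr}) and the exponential Chebyshev inequality
show that the normalized measure $e^{-\lambda t}D_m(t)dt$ concentrates on
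$|t/2m-\tau|<\varepsilon$, for any $\varepsilon>0$. Its total mass before
normalization exceeds one for large $m$, because $r(\lambda)>1$. Hence
\begin{align}
2\int_0^{2m(\tau+\varepsilon)}dt\,C(t)\ge
\int_0^{2m(\tau+\varepsilon)}dt\,D_m(t)
\ge\tfrac12e^{2m\lambda(\tau-\varepsilon)}
\end{align}
for all large $m$. Letting $\varepsilon\to0$ and $\lambda\to\lambda_*$
shows that the limit (\ref{lyap}) exists and equals $\lambda_*$.

\section{III. \hspace{.1cm} Ward identity for the kernel}

In this section, we prove Eq.~(\ref{ward}) and bound its remainder. We fix
a species with $J_\sigma>0$, drop the index $\sigma$, and put
$a=(\sigma,+)$. The case $a=(\sigma,-)$ follows by taking adjoints and
reflecting $\omega$.

Integrating the equation of motion of the bath, we find for any impurity
fermion $\psi$
\begin{align}
\{\psi(t),\eta_k^\dagger\}=-iJv_k\int_0^tdu\,e^{-i\omega_ku}
\{\psi(t),c^\dagger(u)\},\qquad
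\{\psi(t),\eta_k\}=iJv_k\int_0^tdu\,e^{i\omega_ku}\{\psi(t),c(u)\}.
\label{eom}
\end{align}
In particular, $\langle\{\hat c,c^\dagger\}\rangle=iG$ implies
$\langle\{\hat c,\eta_k^\dagger\}\rangle=iGJv_k/(\zeta-\omega_k)$. The
operators $c$ and $\eta_k$ are orthonormal for $|\cdot|_+$. Bessel's
inequality and self-consistency give
$2\pi\rho^\lambda/\lambda=|\hat c|_+^2\ge|G|^2(1+2\pi J^2\rho^\lambda/\lambda)$.
Together with the equation of motion of $c$, this yields
\begin{align}
|G|\le\frac1J,\qquad\rho\le\frac1{\pi J},\qquad
\int d\omega\,\omega^2\rho(\omega)=|\dot c|_+^2\le2(|\epsilon|+|U|+J)^2 .
\label{apriori}
\end{align}

Let $p_k=1/(e^{\beta\omega_k}+1)$ and $\bar p_k=1-p_k$. Self-consistency
also gives
$\sum_kv_k^2\sqrt{p_k\bar p_k}\,e^{-i\omega_k(u'-u)}=(c(u)|c(u'))$. The
transform (\ref{tilde}) of this function is
$|\hat c|^2=2\pi g_a^\lambda/\lambda$. Comparing Eq.~(\ref{eom}) with
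Eq.~(\ref{rec}), we obtain for every $b$
\begin{align}
\K_{ba}g_a^\lambda=\frac\lambda{2\pi}\sum_k\sqrt{p_k\bar p_k}\,
|\{\hat\psi_b,\eta_k^\dagger\}|^2,\qquad
\K_{b\bar a}g_{\bar a}^\lambda=\frac\lambda{2\pi}\sum_k\sqrt{p_k\bar p_k}\,
|\{\hat\psi_b,\eta_k\}|^2 .
\label{count}
\end{align}

We carry out the next steps for a finite bath. Put $B=c(t)$, $A=c(t')$,
$Y_k=\{A,\eta_k^\dagger\}$ and $Y_k'=\{A,\eta_k\}$. Since
$n+\sum_k\eta_k^\dagger\eta_k$ is conserved,
\begin{align}
A=[A,n]+\sum_k(Y_k\eta_k-\eta_k^\dagger Y_k').
\label{charge}
\end{align}
We suppress the index $k$. The Jacobi identity gives
$[Y,\eta]+[Y',\eta^\dagger]=0$, so that
\begin{align}
Y\eta-\eta^\dagger Y'=(\bar p\,Y\eta+p\,\eta Y)
-(\bar p\,\eta^\dagger Y'+p\,Y'\eta^\dagger).
\label{jacobi}
\end{align}
To move $\eta$ through $y$, we integrate the $\tau$ derivative of
$e^{-\omega_k\tau}e^{-\tau H}\eta\,e^{-(\beta/2-\tau)H}$, using
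$[H,\eta]=-\omega_k\eta-Jvc$. The result is
\begin{align}
\Delta\equiv\sqrt{\bar p}\,\eta y-\sqrt p\,y\eta
=-Jv\int_0^{\beta/2}d\tau\,\sqrt{\bar p}\,e^{-\omega_k\tau}\kappa_\tau,
\qquad
\kappa_\tau=\frac{e^{-\tau H}c\,e^{-(\beta/2-\tau)H}}{\sqrt{\mathcal Z}}.
\label{defect}
\end{align}
Here $\sqrt{\bar p}\,e^{-\omega_k\tau}\le1$, and
$\|\kappa_\tau\|_{\rm HS}\le1$ by H\"older's inequality.

Take the inner product of Eq.~(\ref{jacobi}) with $B$. Insert
$\bar p\,\eta y=\sqrt{p\bar p}\,y\eta+\sqrt{\bar p}\,\Delta$ and
$p\,y\eta=\sqrt{p\bar p}\,\eta y-\sqrt p\,\Delta$, together with their
adjoints. Cyclicity of the trace gives
\begin{align}
(B|Y\eta-\eta^\dagger Y')
&=\sqrt{p\bar p}\,\big[(\{B,\eta^\dagger\}|Y)-(\{B,\eta\}|Y')\big]
\notag\\
&\quad+\Tr\big[\sqrt{\bar p}\,\Delta B^\dagger\cdot yY
-\sqrt p\,B^\dagger\Delta\cdot Yy
-\sqrt{\bar p}\,B^\dagger\Delta^\dagger\cdot Y'y
+\sqrt p\,\Delta^\dagger B^\dagger\cdot yY'\big].
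\label{mode}
\end{align}
The first term of Eq.~(\ref{charge}) contributes
\begin{align}
(B|[A,n])=\Tr\big[cyB^\dagger\cdot y\{A,c^\dagger\}
-B^\dagger yc^\dagger\cdot\{A,c\}y\big].
\label{local}
\end{align}
We sum over $k$, apply the transform (\ref{tilde}), and multiply by
$\lambda/2\pi$. By Eq.~(\ref{count}), the continuum limit of the result is
Eq.~(\ref{ward}). The remainder $s_a$ comes from the traces in
Eqs.~(\ref{mode}) and (\ref{local}).

By Eq.~(\ref{defect}), these traces form a superposition, of total weight
$2+2\beta J$, of terms $\Tr[E(t)E'(t')]$. In each term
$\|E(t)\|_{\rm HS}\le1$, and $E'(t')$ is $y\{c(t'),Q\}$ or $\{c(t'),Q\}y$,
with $Q$ one of
\begin{align}
c,\qquad c^\dagger,\qquad\sum_kv_k\theta(\omega_k)\eta_k,\qquad
\sum_kv_k\theta(\omega_k)\eta_k^\dagger\qquad(0\le\theta\le1).
\label{Q}
\end{align}
We have $\|E'(t)\|_{\rm HS}\le|Z_Q(t)|_+$, where $Z_Q(t)=\{c,Q(-t)\}$. The
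Cauchy-Schwarz inequality and Plancherel's theorem therefore give
\begin{align}
\int d\omega\,|s_a|\le2(1+\beta J)\,\sup_Q\sqrt{M_Q},\qquad
M_Q=\lambda\int_0^\infty dt\,e^{-\lambda t}|Z_Q(t)|_+^2 .
\label{sbound}
\end{align}
The constants do not depend on the bath. By Eq.~(\ref{eom}), $s_a$ and
$M_Q$ are absolutely convergent integrals of impurity correlation functions
at fixed $\lambda$. The bound thus passes to the continuum limit by
dominated convergence and Fatou's lemma.

\section{IV. \hspace{.1cm} Positivity of the Lyapunov exponent}

In this section, we complete the proof of part (i). Let
$UJ_\up J_\dn\ne0$, and suppose that $r(\lambda)\le1$ for all $\lambda>0$.

Take the matrix element of $\K$ between the indicator function of an
interval $I$ in component $a$ and that of $I+[-R,R]$ in component $b$. For
all $a$, $b$ and $\lambda>0$, this gives
\begin{align}
\int_Id\omega\,|P_R\chi_{ab}(\zeta)|^2\le\frac{|I|+2R}{J_aJ_b}.
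\label{H2}
\end{align}

We first show that the remainder in the Ward identity vanishes. By
Eq.~(\ref{apriori}), $\|Q\|$ and $\|\dot Q\|$ are bounded uniformly over
the family (\ref{Q}). The same is then true of $Z_Q$, $\partial_tZ_Q$ and
$[H,Z_Q]$. Write $M_Q=(\lambda/2\pi)\int d\omega\,|\hat Z_Q|_+^2$. The
components $|\nu|>R$ are bounded by Eq.~(\ref{plus}). The region
$|\omega|>R$ is bounded with
$\hat Z_Q=i[Z_Q(0)+\widehat{\partial_tZ_Q}]/\zeta$. For
$\lambda\le1\le R$ we obtain
\begin{align}
M_Q\le\frac\lambda\pi\cosh(\beta R/2)\int_{-R}^Rd\omega\,|P_R\hat Z_Q|^2
+\frac{\rm const}{R}.
\label{MQ}
\end{align}
For $Q=\psi_b^\dagger$ we have $\hat Z_Q^T=\chi_{ba}$, so Eq.~(\ref{H2})
bounds the integral. For the bath operators in Eq.~(\ref{Q}),
Eq.~(\ref{eom}) shows that $\hat Z_Q^T$ is $\chi_{aa}$ or $\chi_{\bar aa}$
times a number. Its modulus is at most
$J\int dx\,\rho(x)/|\zeta\mp x|=O(1+|\ln\lambda|)$, because $\rho$ is
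bounded and integrable. At fixed $R$, the first term of Eq.~(\ref{MQ}) is
therefore $O(\lambda\ln^2\lambda)$ as $\lambda\to0$. Taking $R\to\infty$
afterwards, we find from Eq.~(\ref{sbound}) that
\begin{align}
\lim_{\lambda\to0}\int d\omega\,|s_a|=0\qquad\text{for all }a .
\label{szero}
\end{align}

Next we show that the opposite-spin element survives. Fix $a=(\up,+)$ and
$b=(\dn,+)$. By Eq.~(\ref{short}), we can choose $R$ and a normalized
$\Xi=P_R\Xi$ such that $h(\zeta)=(\Xi|\chi_{ab}(\zeta))$ is not identically
zero. We enlarge $R$ so that $g_a$ has weight in $[-R,R]$.

Summing Eq.~(\ref{H2}) over unit intervals bounds
$\int d\omega\,|h(\zeta)/(\zeta+i)|^2$ uniformly in $\lambda>0$. Thus
$h/(\zeta+i)$ lies in the Hardy space $H^2$ of the upper half plane. A
nonzero function of this space has boundary values that exist and are
nonzero a.e.\ \cite{Duren}. Let $q$ be the indicator function of $[-2R,2R]$
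in component $b$. Symmetry and Fatou's lemma give
\begin{align}
\liminf_{\lambda\to0}\langle q,\K_{ba}g_a^\lambda\rangle_J
=\liminf_{\lambda\to0}\langle g_a^\lambda,\K_{ab}q\rangle_J
\ge J_\up^2J_\dn^2\int_{-R}^Rd\omega\,g_a(\omega)|h(\omega+i0)|^2
\equiv\gamma>0 .
\label{gamma}
\end{align}

All blocks of $\K$ preserve positivity. Equation (\ref{ward}) therefore
gives $(\K-1)g^\lambda\ge-s$ in every component. In component $b$ we may
add $\K_{ba}g_a^\lambda$ to the right-hand side. Now use the trial function
$\phi=g^\lambda+\varepsilon q$ with
$\varepsilon=\gamma/\langle q,q\rangle_J$. Since $g^\lambda$ and $q$ are
uniformly bounded, Eqs.~(\ref{szero}) and (\ref{gamma}) yield
\begin{align}
\liminf_{\lambda\to0}\langle\phi,(\K-1)\phi\rangle_J
\ge2\varepsilon\gamma-\varepsilon^2\langle q,q\rangle_J
=\frac{\gamma^2}{\langle q,q\rangle_J}>0 .
\end{align}
This contradicts $r\le1$. Together with Sec.~II, it proves part (i).

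\section{V. \hspace{.1cm} Onset of exponential growth near the Falicov-Kimball limit}

In this section, we prove part (iii). We take $\beta=0$ and
$J_\dn\le\lambda\le1$, and write $c=c_\up$, $J=J_\up$, $\rho=\rho_\up$,
$a=(\up,+)$ and $b=(\dn,+)$. The constants implied by $\lesssim$,
$\gtrsim$ and $O(\cdot)$ depend only on $J$, $U$ and $\epsilon_\sigma$.

At $\beta=0$ we have $g_a=\rho/2$ and $\Delta=0$. The algebra leading to
Eq.~(\ref{mode}) then also applies with $c$ in place of $\eta$, and so
evaluates Eq.~(\ref{local}). Since the state is a trace, we obtain
\begin{align}
s_a=\frac\lambda{4\pi}\big(|\chi_{aa}|^2-|\chi_{a\bar a}|^2\big),\qquad
|\chi_{a'b'}|^2\le4|\hat\psi_{a'}|^2=\frac{8\pi}\lambda g_{a'}^\lambda
\quad\text{for all }a',b' .
\label{inf}
\end{align}

A superscript $0$ will denote the evolution in which the $\dn$
hybridization term $H_\dn$ is removed from Eq.~(\ref{imp}), while both
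baths are kept unchanged. Note that $\|H_\dn\|=J_\dn$. With $R_\alpha$
given by Eq.~(\ref{R}), the linear equations of motion yield
\begin{align}
\hat c^{\,0}=i\sum_\alpha\Pi_\alpha R_\alpha\,\xi,\qquad
\xi=c+\sum_k\frac{Jv_{k\up}\eta_{k\up}}{\zeta-\omega_k}.
\end{align}
Hence $\chi^0_{ab}=i(R_1-R_0)\xi c_\dn^\dagger$, and
\begin{align}
|\chi_{aa}^0|^2=\frac12\sum_\alpha|R_\alpha|^2,\qquad\chi_{a\bar a}^0=0,
\qquad|\chi_{ab}^0|^2=\frac{U^2}4|R_0R_1|^2
\Big(1+\frac{2\pi J^2\rho^\lambda}\lambda\Big).
\label{chi0}
\end{align}
By Eq.~(\ref{apriori}), a fixed interval $I$ carries at least half of the
weight of $\rho$ and of $\rho^\lambda$, and $|R_\alpha|\gtrsim1$ on $I$.
The normalized spectral measure $\mu_\alpha$ of $R_\alpha$ satisfies
$\mu_\alpha^\lambda=|R_\alpha|^2(\lambda/2\pi+J^2\rho^\lambda)$. It follows
that
\begin{align}
\int d\omega\,\rho^\lambda|R_\alpha|^2\le J^{-2},\qquad
\mu_\alpha\gtrsim\rho\ \text{ on }I,\qquad
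\int_Id\omega\,(\rho^\lambda)^2\gtrsim1 .
\label{window}
\end{align}

We first bound the spectral function of the heavy particles. Let $h_\alpha$
be the one-particle Hamiltonian of the light particles in sector $\alpha$.
The decoupled heavy-particle propagator is a determinant \cite{BU}, which
at $\beta=0$ satisfies
\begin{align}
2|(c_\dn|c_\dn^0(t))|=\Big|\det\frac{1+e^{ih_0t}e^{-ih_1t}}2\Big|
\le\exp\Big(-\frac18\|e^{ih_0t}-e^{ih_1t}\|_{\rm HS}^2\Big).
\end{align}
Here we used $|\cos(\vartheta/2)|\le\exp[-\frac12\sin^2(\vartheta/2)]$ for
each eigenphase $\vartheta$. Since $h_1-h_0$ is $U$ times the projector on
the impurity orbital,
\begin{align}
\|e^{ih_0t}-e^{ih_1t}\|_{\rm HS}^2
=U^2\iint\mu_0(dx)\mu_1(dx')\frac{4\sin^2[(x-x')t/2]}{(x-x')^2}
\gtrsim t\qquad(t\ge1).
\end{align}
For the last step, divide $I$ into $O(t)$ cells of length at most $1/t$,
and keep only $x$ and $x'$ in the same cell. The integrand is then
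$\gtrsim t^2$. By Eq.~(\ref{window}) and the Cauchy-Schwarz inequality, the
retained weight is $\gtrsim1/t$.

The decoupled propagator thus decays exponentially. Restoring $H_\dn$
changes it by $O(J_\dn^2t^2)$, because the first-order term contains a
single $\eta_\dn$ operator and has zero trace. Therefore
\begin{align}
g_b^\lambda(\omega)=\frac1\pi{\rm Re}\int_0^\infty dt\,e^{i\zeta t}
(c_\dn|c_\dn(t))\lesssim1+\frac{J_\dn^2}{\lambda^3}.
\label{heavy}
\end{align}

Next we compare $\hat c$ with $\hat c^{\,0}$. Let $\mathcal E$ be the
orthogonal projection on operators that contain no $\dn$ bath operator.
Expand $\hat c$ in Majorana monomials. The middle expression below weights
each monomial by its number of $\dn$ bath factors, so that
\begin{align}
|\hat c-\mathcal E\hat c|^2\le\frac12\sum_k
\big(|\{\hat c,\eta_{k\dn}^\dagger\}|^2+|\{\hat c,\eta_{k\dn}\}|^2\big)
=\frac{2\pi}\lambda(\K_{ab}g_b^\lambda+\K_{a\bar b}g_{\bar b}^\lambda).
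\end{align}
The equality is Eq.~(\ref{count}). By Eqs.~(\ref{inf}) and
(\ref{apriori}), the right-hand side is
$\lesssim J_\dn^2\lambda^{-2}\sup g_b^\lambda$.

Duhamel's formula gives
$\hat c=\hat c^{\,0}+i\int_0^\infty dt\,e^{i\zeta t}[H_\dn,\hat c]^0(t)$.
The projection $\mathcal E$ commutes with the decoupled evolution, leaves
$\hat c^{\,0}$ fixed, and annihilates $[H_\dn,\mathcal E\hat c]$. Hence
$|\mathcal E\hat c-\hat c^{\,0}|\le(4J_\dn/\lambda)|\hat c-\mathcal E\hat c|$.
Setting $\lambda=xJ_\dn^{2/3}$, we conclude that, uniformly in $\omega$ and
for every $b'$,
\begin{align}
|\chi_{ab'}-\chi_{ab'}^0|^2\le4|\hat c-\hat c^{\,0}|^2
\lesssim\frac{J_\dn^2}{\lambda^2}\Big(1+\frac{J_\dn^2}{\lambda^3}\Big)
=\frac\lambda{x^3}\Big(1+\frac1{x^3}\Big).
\label{compare}
\end{align}

For the upper bound on $\lambda_L$, take $x\ge1$. We apply the Schur test
to
\begin{align}
\phi_{\up\pm}=g^\lambda_{\up\pm}+\frac\lambda{4\pi J^2},\qquad
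\phi_{\dn\pm}=\frac N\lambda .
\end{align}
By Eqs.~(\ref{inf}) and (\ref{heavy}), every $|\chi_{a'b'}|^2$ is
$\lesssim1/\lambda$. Thus $(\K\phi)_b\lesssim1/\lambda+NJ_\dn^2/\lambda^2$,
which gives $(\K\phi)_b\le\phi_b$ for a fixed large $N$ and small $J_\dn$.
For the light component, Eqs.~(\ref{ward}) and (\ref{inf}) give
$\K_{aa}\phi_a-\K_{a\bar a}\phi_{\bar a}=g_a^\lambda$. With
$\chi^0_{a\bar a}=0$ and Eq.~(\ref{compare}), we obtain
\begin{align}
(\K\phi-\phi)_a=-\frac\lambda{4\pi J^2}+2\K_{a\bar a}\phi_{\bar a}
+\K_{ab}\phi_b+\K_{a\bar b}\phi_{\bar b}
\le-\frac\lambda{4\pi J^2}+O\Big(\frac\lambda{x^3}\Big).
\end{align}
The components $\bar a$ and $\bar b$ follow by reflection. For a
sufficiently large constant $x=x_2$ we have $\K\phi\le\phi$, and hence
$\lambda_L\le x_2J_\dn^{2/3}$.

For the lower bound, fix $x$ and take $J_\dn$ so small that the last
expression in Eq.~(\ref{compare}) is at most one. Equations
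(\ref{inf})--(\ref{window}) then give, for small $J_\dn$,
\begin{align}
\int d\omega\,g_a^\lambda s_a\le O(\lambda),\qquad
\int_Id\omega\,g_a^\lambda|\chi_{ab}|^2\gtrsim\frac1\lambda,
\end{align}
with constants independent of $x$. Since $[H,X_{ab}]$ is uniformly bounded,
Eq.~(\ref{plus}) gives
$\int d\omega\,|(1-P_R)\chi_{ab}|^2\lesssim1/(\lambda R^2)$. We can
therefore fix $R$, with $I\subset[-R,R]$, such that
\begin{align}
\Gamma\equiv\int_Id\omega\,g_a^\lambda|P_R\chi_{ab}|^2\gtrsim\frac1\lambda .
\end{align}
Let $\phi$ equal $g_a^\lambda$ in component $a$, equal
$\varepsilon1_{[-2R,2R]}$ in component $b$, and vanish in the other two.
With $\varepsilon=J^2\Gamma/4R$, the Ward identity gives
\begin{align}
\langle\phi,(\K-1)\phi\rangle_J
\ge-J^2\int d\omega\,g_a^\lambda s_a+2\varepsilon J^2J_\dn^2\Gamma
-4R\varepsilon^2J_\dn^2
\ge-O(\lambda)+\frac{J^4J_\dn^2\Gamma^2}{4R}.
\end{align}
The last term is $\gtrsim J_\dn^2/\lambda^2=\lambda/x^3$. For a
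sufficiently small constant $x=x_1$ the right-hand side is positive, so
$r(\lambda)>1$ and $\lambda_L\ge x_1J_\dn^{2/3}$. This proves
Eq.~(\ref{twothirds}).

\end{document}
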